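\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\DI}{\mathbf{DI}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title[Badly approximable affine forms with large constant]{Dimension asymptotics for badly approximable affine forms with large constant}
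\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m+n\ge5$ and $b\in\R^m\setminus\Z^m$. We prove that the $m\times n$ matrices $A$ with $\liminf\|\mathbf q\|^{n/m}\|A\mathbf q-b\|_\Z\ge\kappa$ form a set of Hausdorff and packing dimension
\[
mn-\frac{mn}{m+n}+(C+o(1))\kappa^{-m}\qquad(\kappa\to\infty).
\]
The constant $C>0$ is given by the leading eigenvalue of an explicit operator, and depends on $b$ only through its order in $\R^m/\Z^m$. The same proof gives a first-order asymptotic formula for Dirichlet improvable matrices, with a constant expressed by zeta values.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
Fix positive integers $m,n$, and put $d=m+n$ and $\delta_{m,n}=mn-mn/d$. We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_\Z$ for the distance to the integer lattice. For $b\in\R^m\setminus\Z^m$ and $0<\kappa\le\infty$, let
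\[
\Bad^b(\kappa)=\Big\{A\in M_{m,n}(\R):\liminf_{\mathbf q\in\Z^n,\ \|\mathbf q\|\to\infty}\|\mathbf q\|^{n/m}\|A\mathbf q-b\|_\Z\ge\kappa\Big\}.
\]
For $m=1$ and $n\ge2$, Kim \cite[Theorem 1.4]{Kim} proved that $\dim_H\Bad^b(\infty)=\delta_{1,n}$. For rational $b$ he also showed that
\begin{equation}\label{eq:kim}
\kappa^{-t}\le\dim_H\Bad^b(\kappa)-\delta_{1,n}\le C\kappa^{-1/2}
\end{equation}
for each $t>1$ and all large $\kappa$. Mirzadeh \cite{Mir} has recently proved Kim's conjecture that $\dim_H\Bad^b(\infty)=\delta_{m,n}$ whenever $d\ge3$. Our subject is the rate at which this value is approached.

There is a homogeneous counterpart. Let $\DI(c)$ be the set of $A\in M_{m,n}(\R)$ such that the system $\|A\mathbf q\|_\Z^m\le c/T$, $0<\|\mathbf q\|^n\le T$ has an integer solution for every large $T$. The intersection of these sets consists of the singular matrices, and has dimension $\delta_{m,n}$ for $d\ge3$ \cite{Ch,CC,KKLM,DFSU}. For $n=1$, Cheung and Chevallier \cite{CC} showed that $\dim_H\DI(c)-\delta_{m,1}$ has order $c^{1/2}$ when $m=2$. Yang and Zhu \cite{YZ} showed that it has order $c$ when $m\ge3$, and asked whether its quotient by $c$ converges.

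\subsection{Main results}
Let $q\in\{2,3,\dots,\infty\}$ be the order of $b$ in $\R^m/\Z^m$. If $q=\infty$, let $G=\R/\Z$, and let $\nu_x$ be Lebesgue measure for every $x\in G$. If $q<\infty$, let $G=q^{-1}\Z/\Z$. Choose $(x_1,\dots,x_d)$ uniformly among the $d$-tuples generating $G$, and let $\nu_x$ be the law of $x_2$ given $x_1=x$. For coprime integers $0\le a<N$, put
\begin{equation}\label{eq:m}
\fm_{N,a}(x,y)=\min\{|\xi_1|^n|\xi_2|^m:\ \xi_1\in x+\Z,\ \xi_2\in a\xi_1+N(y+\Z)\},
\end{equation}
and define an operator on $C(G)$ by
\begin{equation}\label{eq:L}
\cL f(x)=\sum_{N\ge1}N^{-d}\sum_{\substack{0\le a<N\\ \gcd(a,N)=1}}\int_G\fm_{N,a}(x,y)\,f(ax+Ny)\,d\nu_x(y).
\end{equation}
The planar grid in \eqref{eq:m} is invariant under $N\Z^2$. Hence, with $x'=ax+Ny$,
\begin{equation}\label{eq:mbound}
\|x\|_\Z^n\|x'\|_\Z^m\le\fm_{N,a}(x,y)\le\min\big(\|x\|_\Z^n(N/2)^m,\ (N/2)^n\|x'\|_\Z^m\big).
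\end{equation}
Put $\bar n=\max(m,n)$. If $\bar n\ge3$, then \eqref{eq:L} is a norm-convergent sum of operators with continuous kernels. So $\cL$ is positive and compact. Its spectral radius $\fr(q)$ is positive, as the term $N=1$ shows.

\begin{thm}\label{thm:bad}
Let $d\ge5$, and let $b\in\R^m\setminus\Z^m$ have order $q\le\infty$. As $\kappa\to\infty$,
\[
\dim_H\Bad^b(\kappa)=\delta_{m,n}+\Big(\frac{mn}{d}\cdot\frac{2^{d-1}\,\fr(q)}{m!\,n!\,\zeta(d-1)}+o(1)\Big)\kappa^{-m}.
\]
The same formula holds for packing dimension.
\end{thm}

\begin{rem}
No Diophantine condition is imposed on $b$, so all irrational shifts have the same constant. The constant does depend on $q$. Indeed, comparison with the rank one operators provided by \eqref{eq:mbound} gives
\[
\frac1{d+1}\le2^d\,\fr(\infty)\le\frac{\zeta(\bar n-1)}{(\bar n+1)\zeta(\bar n)}<\frac12\le2^d\,\fr(2).
\]
\end{rem}

\begin{thm}\label{thm:di}
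Let $d\ge5$. As $c\to0$,
\[
\dim_H\DI(c)=\delta_{m,n}+\Big(\frac{mn}{d}\cdot\frac{2^{d-1}\zeta(\bar n-1)}{\zeta(d-1)\zeta(\bar n)}+o(1)\Big)c.
\]
The same formula holds for packing dimension.
\end{thm}

For equal weights, this answers the question of Yang and Zhu in $\R^m$ for every $m\ge4$.

\begin{rem}
We do not obtain asymptotic formulas for $d=3,4$. For $(m,n)=(2,1)$ the order in Theorem \ref{thm:di} would be wrong, by \cite{CC}. For $d=4$ our estimates do not make the excursions near rational hyperplanes negligible. The proof of the lower bound does apply to $(1,3)$ and $(3,1)$. Together with \cite{YZ}, it shows that the difference in \eqref{eq:kim} has order $\kappa^{-1}$ for $n=3$ and every $b\notin\Z$.
\end{rem}

\subsection{Dynamical discussion}
We work with the dual lattice. For this reason, \emph{from now on we interchange $m$ and $n$ in Theorem \ref{thm:bad}}. Thus $b\in\R^n$, the theorem is proved for the transposes of matrices $A\in M_{m,n}(\R)$, and \eqref{eq:m} is read with $|\xi_1|^m|\xi_2|^n$.

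Write $v=(v_+,v_-)\in\R^m\times\R^n$, and let
\[
g_t=\begin{pmatrix}e^{t/m}I_m&\\&e^{-t/n}I_n\end{pmatrix},\quad
u_A=\begin{pmatrix}I_m&A\\&I_n\end{pmatrix},\quad
v(t)=g_tu_Av,\quad \Lam_t(A)=g_tu_A\Z^d.
\]
Define $\chi:\Z^d\to G$ by $\chi(v)=b\cdot v_-$. For $k\ge1$, consider the grid
\begin{align*}
\Gamma^k_t(A)&=\{\xi\in\R^d:\xi\cdot v(t)\equiv k\chi(v)\bmod1\text{ for all }v\in\Z^d\}\\
&=\{(e^{-t/m}\mathbf p,\ e^{t/n}(\mathbf q+kb-{}^tA\mathbf p)):(\mathbf p,\mathbf q)\in\Z^m\times\Z^n\}.
\end{align*}
We treat two cases at once, each with its own norm $|\cdot|$ on $\R^m$ and $\R^n$.
\begin{itemize}
\item[(I)] $A$ is \emph{admissible at time $t$} if $\Gamma^1_t(A)\cap(-\eps^{-1},\eps^{-1})^d=\varnothing$. Here $|\cdot|$ is the $\ell^1$ norm.
\item[(H)] $A$ is \emph{admissible at time $t$} if $\Lam_t(A)\cap[-\eps,\eps]^d\ne\{0\}$. Here $|\cdot|$ is the supremum norm. We set $G=\{0\}$, $\chi=0$ and $\fm_{N,a}=N^{\min(m,n)}$, so that $\cL$ is multiplication by $\zeta(\bar n-1)/\zeta(\bar n)$.
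\end{itemize}
In both cases admissibility implies $\lam_1(\Lam_t(A))\ll\eps$. In case (I) this is because the dual lattice has covering radius at least $\eps^{-1}$.

Let $\cS(\eps)$ be the set of $A$ that are admissible at all large times, and let $\fr$ be the spectral radius of $\cL$. Let $\omega_m,\omega_n$ be the volumes of the unit balls of $|\cdot|$, and put $\fc=\omega_m\omega_n/(2\zeta(d-1))$.

\begin{thm}\label{thm:dyn}
Let $d\ge5$. As $\eps\to0$, the Hausdorff and packing dimensions of $\cS(\eps)$ are both
\[
\delta_{m,n}+\frac{mn}d\,(\fc\fr+o(1))\,\eps^d.
\]
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:bad} and \ref{thm:di}]
In case (H) we have $\cS(\eps)=\DI(\eps^d)$. In case (I), $A\in\cS(\eps)$ implies ${}^tA\in\Bad^b(\eps^{-d/n})$. Conversely, suppose that ${}^tA\in\Bad^b(\kappa)$ with $\kappa>\eps^{-d/n}>1$, and that $A\notin\cS(\eps)$. Only finitely many $\mathbf p$ can give grid points in the cube, so ${}^tA\mathbf p-b\in\Z^n$ for one of them. Dirichlet's theorem then contradicts $\kappa>1$. Both theorems now follow from Theorem \ref{thm:dyn}.
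\end{proof}

\subsection{Discussion of the proof}
Along a typical orbit in $\cS(\eps)$, one vector stays short for a time of order $\eps^{-d}$. It then hands over to another vector in bounded time, inside a rational plane. The operator $\cL$ counts these transitions, and $N$ is the index of the two vectors in their plane. The main work is to show that every other way of remaining in the cusp has negligible weight.

Cantor sets built from successive short vectors go back to \cite{Ch,CC}. The restriction on the values of $\chi$ is due to \cite{Kim}, and \cite{Mir} combines it with equidistribution in the quotient by the short vector. Durations of order $\eps^{-d}$ appear in \cite{YZ}. Subsection \ref{ss:n2} is a stopping time version of the height function method of \cite{EMM,KKLM}. Subsection \ref{ss:n1} builds on the runs of best approximations inside rational subspaces used in \cite{Ch,CC,YZ}.

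\medskip
\textit{Structure of the paper.}
Section \ref{sec:pre} collects averaging estimates, and Section \ref{sec:trans} counts transitions. The lower bound is proved in Section \ref{sec:low}. Section \ref{sec:typ} disposes of atypical behaviour, and Section \ref{sec:up} proves the upper bound.

\medskip
\textit{Convention.}
We put $D=d-1$, $\ell=\log(1/\eps)$ and $\eta=\eta_0\eps^d$, where $\eta_0>0$ is fixed. The number $\eps$ is small in terms of $b$ and all fixed parameters, and $o(1)$ refers to $\eps\to0$. Constants implied by $\ll$ and $\asymp$, and unnumbered positive constants $c,C$, never depend on $\eps$. Successive minima $\lam_j$ refer to $\|\cdot\|$. Minkowski's theorems and the relation $\lam_j(\Lam)\lam_{d+1-j}(\Lam^*)\asymp1$ are used freely.

\section{Preliminaries}\label{sec:pre}
In this section $t\ge0$, and $\E$ is the average over $A$ in a fixed cube.

\begin{lem}\label{lem:weak}
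Let $v\ne0$ and $Y_t=\|g_tu_Av\|^{-1}$. For $0\le\beta<m$ and $y>0$,
\[
e^t\,\E[Y_t^\beta;\ Y_t\ge y]\ll_\beta y^{\beta-m}\|v\|^{-m},\qquad e^t\,\E[Y_t^m]\ll(1+t)\|v\|^{-m}.
\]
The same holds for the dual action, with the exponent $m$ replaced by $n$.
\end{lem}
\begin{proof}
Consider first $\beta=0$. If $\|v_-\|/\|v\|$ is small, then $Y_t\ll e^{-t/m}\|v\|^{-1}$ and the bound is trivial. Otherwise $Av_-$ has density $O(\|v\|^{-m})$, which gives the bound. The other assertions follow by summing over the $O(1+t)$ possible dyadic sizes of $Y_t$.
\end{proof}

Write $u_A=pk$, with $p$ block lower triangular and $k\in\SO(d)$. Then $g_tpg_{-t}$ is bounded, and the class of $k$ modulo the centralizer of $g_t$ has bounded density. So for $\varphi\ge0$,
\begin{equation}\label{eq:K}
\E\,\varphi(g_tu_A)\ll\int_{\SO(d)}\varphi^\sharp(g_tk)\,dk,
\end{equation}
where $\sharp$ denotes the supremum over left translates by a fixed compact set.

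Consider words with $m$ letters $+$ and $n$ letters $-$. Give these letters the values $1/m$ and $-1/n$, and let $s_k$ be the sum of the first $k$ values. Let $I$ count the pairs in which a $-$ precedes a $+$. Given $k$ and $\beta,\beta'\ge0$, the \emph{rate} of a word is $\beta s_k+\beta's_D+Id/(mn)$. We call $(\beta,\beta')$ \emph{subcritical for $k$} if all rates exceed $1$.

\begin{lem}\label{lem:flag}
Let $V\subset H$ be discrete subgroups of ranks $k$ and $D$, and write $|V|$ for the covolume. If $(\beta,\beta')$ is subcritical for $k$, then
\[
e^t\,\E\big[|g_tu_AV|^{-\beta}|g_tu_AH|^{-\beta'}\big]\ll e^{-ct}|V|^{-\beta}|H|^{-\beta'}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:K}, we must bound the spherical function with parameter $\lam=\varrho-\beta\varpi_k-\beta'\varpi_D$. Here $\varrho$ is the half sum of the positive roots, and the $\varpi_j$ are the fundamental weights. Harish-Chandra's estimates \cite[Proposition 7.15]{Kn} bound its value at $g_t$ by
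\[
O\big((1+t)^C\max_w e^{(w\lam-\varrho)(\log g_t)}\big),
\]
where $w$ runs over the Weyl group. The exponents are $-t$ times the rates.
\end{proof}

For a primitive vector $v$ of a unimodular lattice $\Lam$, let $L(\Lam,v)$ be the projection of $\Lam$ to $v^\perp$, rescaled to covolume one. On the space of unimodular lattices of rank $D$, put $\alpha_j=(\lam_1\cdots\lam_j)^{-1}$ for $1\le j<D$. The mean number of primitive sublattices of rank $j$ and covolume at most $y$ is a constant times $y^D$ \cite{Th}. Hence
\begin{equation}\label{eq:tail}
\vol\{\alpha_j\ge y\}\ll y^{-D},\qquad\int_\Omega\alpha_j^\beta\ll\vol(\Omega)^{1-\beta/D}\quad(0\le\beta<D).
\end{equation}

\begin{lem}\label{lem:quot}
Fix $1<p\le2$, and let $c>0$ be small enough. Suppose that $\lam_1(\Lam)\ge\rho_0$, that $v\in\Lam$ is primitive, and that $\|v\|,\rho\le1$. If $f\ge0$ depends only on successive minima, then
\[
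e^t\,\E\big[f(L(g_tu_A\Lam,g_tu_Av));\ \|g_tu_Av\|\asymp\rho\big]
\ll\frac{\rho^m}{\|v\|^m}\Big(\|f^\sharp\|_1+\rho_0^{-C}(e^t\rho)^{-c}\|f^\sharp\|_p\Big).
\]
\end{lem}
\begin{proof}
Use \eqref{eq:K}. The event $\|g_tkv\|\asymp\rho$ has probability $O(e^{-t}\rho^m\|v\|^{-m})$. Given $kv$, the quotient lattice is isometric to $hk'L$, where $L=L(\Lam,v)$, $h\in\SL_D(\R)$ is diagonal, and $k'$ is uniform in $\SO(D)$.

The hyperplane $(kv)^\perp$ meets the larger eigenspace of $g_t$ nontrivially. On the intersection, the map dual to $h$ multiplies lengths by $\asymp(\|v\|/\rho)^{1/D}e^{-t/m}$ or by $\asymp(\|v\|/\rho)^{1/D}e^{t/n}$. Thus $\max\|h^{\pm1}\|\gg(e^t\rho\rho_0)^{1/D}$.

Thicken $\SO(D)$ by a bounded open subset of a Borel subgroup that $h$ does not expand. This gives
\[
\int f(hk'L)\,dk'\ll\int f^\sharp(hx)\psi(x)\,dx,
\]
with $\psi$ rotation invariant, $\|\psi\|_1\ll1$, and $\|\psi\|_\infty\ll\rho_0^{-C}$, the last because $\lam_1(L)\gg\rho_0^3$. Matrix coefficients of rotation invariant unit vectors in $L^2_0$ are $O(\|h\|^{-c})$ \cite{Oh}. Interpolating with the trivial bound on $L^1\times L^\infty$ finishes the proof.
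\end{proof}

\section{Transitions between short vectors}\label{sec:trans}
For $v\in\R^d$ with $v_-\ne0$, put
\[
u_v(A)=v_++Av_-,\quad \cA_v=\{A:u_v(A)=0\},\quad t_v=n\log(|v_-|/\eps),\quad r_v=e^{-t_vd/(mn)}.
\]
Let $\pi_v$ be the orthogonal projection onto $\cA_v$. Let $\mu_v$ be $\|v_-\|_2^{-m}$ times Euclidean volume on $\cA_v$, so that $dA=d\mu_v\,du_v$. When $n=1$, the space $\cA_v$ is a point, and a cube in $\cA_v$ means this point.

Let $v,w\in\Z^d$ be primitive and independent. There is a unique expression $w=Nz+av$ in which $(v,z)$ extends to a basis of $\Z^d$ and $0\le a<N$. We have $\gcd(a,N)=1$, and we call $N$ the \emph{index}. Put
\[
\fm(v,w)=\fm_{N,a}(\chi(v),\chi(z)),\qquad X_{v,w}(A)=\eps^{-d}|u_v(A)|^m|w_-|^n.
\]
In case (I), the planar grid $\Pi$ in \eqref{eq:m} is the image of $\Gamma^1_t(A)$ under $\xi\mapsto(\xi\cdot v(t),\xi\cdot w(t))$, for every $t$. In particular, $\fm(v,w)$ does not depend on the signs of $v$ and $w$.

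\begin{lem}\label{lem:junction}
Fix $M\ge1$, $0<\delta<1$, and a sufficiently large $R$. Suppose that the index is at most $M$, and that at some time $t$
\[
|v(t)_+|,\ |w(t)_-|\in[\eps/M,M\eps],\qquad|v(t)_-|,\ |w(t)_+|\le\eps^2.
\]
\begin{enumerate}
\item If $X_{v,w}(A)\le(1-\delta)\fm(v,w)$, then $A$ is admissible on $[t-R,t+R]$.
\item If $A$ is admissible on $[t-R,t+R]$ and $\lam_3(\Lam_t(A))\ge\eps^{2/3}$, then $X_{v,w}(A)\le(1+\delta)\fm(v,w)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $s\in[t-R,t+R]$, put $U=|v(s)_+|/\eps$ and $Z=|w(s)_-|/\eps$. Then $U^mZ^n=X:=X_{v,w}(A)$.

In case (I), the map above sends the cube to a set lying between the dilates of $(-U,U)\times(-Z,Z)$ by the factors $1\pm o(1)$. This proves (1). Now suppose that $X>(1+\delta)\fm(v,w)$. A minimizing point of $\Pi$ may be taken in $[-N,N]^2$. For a suitable $s$ in our interval, it lies in the rectangle shrunk by a fixed factor. Its fibre in $\Gamma^1_s(A)$ is a translate of $\Lam_s(A)^*\cap\{v(s),w(s)\}^\perp$, whose covering radius is $O(1/\lam_3)=o(\eps^{-1})$. So the grid meets the cube, which proves (2).

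In case (H), the lattice vectors in the plane are $\alpha v+\beta w$, where $(\alpha,\beta)$ runs over a lattice of covolume $1/N$ contained in $N^{-1}\Z^2$. Their norms at time $s$ are $(1+o(1))\eps\max(|\alpha|U,|\beta|Z)$. Under the hypothesis of (1), one of $U$, $Z$, $UZ/N$ is at most $1-\delta'$, for a fixed $\delta'>0$. Then $v$, $w$, or Minkowski's theorem gives a short vector. For (2), assume $m\le n$, the other case being symmetric. If $X>(1+\delta)N^m$, choose $s$ with $U=(1+\delta')N$ and $Z>1+\delta'$. Every nonzero point has $|\alpha|\ge1/N$ or $|\beta|\ge1$, so the plane contains no nonzero vector of norm at most $\eps$. By the bound on $\lam_3$, neither does the rest of the lattice.
\end{proof}

If $b$ is irrational, let $k_0\le\eps^{-1}$ be the largest integer such that $\|kb\|_\Z\ge\eps$ for $1\le k\le k_0$. Then $k_0\to\infty$ as $\eps\to0$. If $b$ is rational, and in case (H), put $k_0=0$. We call $A$ \emph{$r$-resonant at time $t$} if some $\Gamma^k_t(A)$ with $1\le k\le k_0$ has a point of norm at most $r$. Put $r_*=\eps^{3d^2}$. We call $A$ \emph{tame at time $t$} if it is not $r_*$-resonant and $\lam_1(\Lam_t(A))\ge\eps^2$.

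Let $\cL_M$ be the part of \eqref{eq:L} with $N\le M$, and let $C_0$ be a large constant depending only on $d$.

\begin{prop}\label{prop:count}
Fix $M\ge1$, $\theta>0$, $0\le y_1<y_2$ and $0<R\le\infty$. Fix also an even bounded function $f$ on $G$ with finitely many discontinuities. Let $v$ be primitive with $v_-\ne0$, and let $P\subset\cA_v$ be a cube of side $\theta r_v$ whose centre is tame at time $t_v$. Then, uniformly in $v$ and $P$,
\begin{multline*}
\sum_{\pm w}f(\chi(w))e^{-\eta(t_w-t_v)}\mu_w\{A:\pi_vA\in P,\ y_1\fm(v,w)\le X_{v,w}(A)\le y_2\fm(v,w)\}\\
=\Big(\frac{\fc}{\eta_0}(y_2-y_1)(1-e^{-R})\,\cL_Mf(\chi(v))+o(1)\Big)\mu_v(P).
\end{multline*}
The sum is over primitive $w$, up to sign, of index at most $M$ with $C_0\ell\le t_w-t_v\le R/\eta$.
\end{prop}
\begin{proof}
Let $A_0$ be the centre of $P$. Replace $\Z^d$ by $\Lam=\Lam_{t_v}(A_0)$, and $A$ by $(A-A_0)/r_v$. This preserves $X_{v,w}$ and multiplies all the measures $\mu_w$ by the same factor. We now have $t_v=0$, $v_+=0$ and $|v_-|=\eps$. A bar denotes projection to $v^\perp$. All minima of $\Lam$ and $\bar\Lam$ lie in $[\eps^C,\eps^{-C}]$.

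\emph{Equidistribution.} Let $\Omega$ be the product of an interval in $\R v$ and a cube in $v^\perp$ whose distance from $0$ is bounded by a fixed multiple of its side. Assume that both lengths exceed a large power of $1/\eps$, depending on $d$. We claim that, for Riemann integrable $g$,
\begin{equation}\label{eq:equi}
\sum_{z\in\Lam\cap\Omega,\ \bar z\text{ primitive}}g(\chi(z))=\frac{\vol\Omega}{\zeta(D)}\Big(\int g\,d\nu_{\chi(v)}+o(1)\Big).
\end{equation}
Apply M\"obius inversion over the lattices $\Z v+j\Lam$. The terms $j>J$ contribute $(O(J^{1-D})+o(1))\vol\Omega$, and points are equidistributed in residue classes to any fixed modulus.

For rational $b$, it follows that $z$ is equidistributed modulo $q$ among the classes for which $\bar z$ is primitive modulo $q$. The stabilizer of $v$ in $\SL_d(\Z/q\Z)$ is transitive on these classes. It is also transitive on the surjective characters with a given value at $v$. So the law of $\chi(z)$ tends to $\nu_{\chi(v)}$.

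For irrational $b$, fix $j,k\ge1$. By tameness, some vector $z_0$ in a reduced basis of $\Lam$ has $\|kj\chi(z_0)\|_\Z\ge\eps^C$. Summing along progressions with difference $jz_0$ shows that $e^{2\pi ik\chi}$ has mean $o(1)$ on $(\Z v+j\Lam)\cap\Omega$. Weyl's criterion now gives \eqref{eq:equi}.

\emph{The integral.} For $w\in\R^d$ and bounded $y\ge0$, put $J(w,y)=\mu_w\{A:\pi_vA\in P,\ X_{v,w}(A)\le y\}$. Since $\int\mu_w\,dw_+$ is Lebesgue measure,
\[
\int J(w,y)\,dw_+=\omega_my\eps^d|w_-|^{-n}\mu_v(P).
\]
Therefore
\begin{equation}\label{eq:int}
\int_{T\le t_w<T+1}J(w,y)\,dw=\omega_m\omega_n\,y\,\eps^d\mu_v(P).
\end{equation}

\emph{Comparison.} Fix $T\ge C_0\ell$, and put $Z=\eps e^{T/n}$ and $U=\eps e^{-T/m}$. We check that on the range in \eqref{eq:int}, the function $J$ can be approximated by step functions on sets $\Omega$ as above. If $n=1$, then $J$ is $|w_-|^{-m}$ times the indicator of
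\[
|w_+|^m\le y\eps|w_-|^{m-1}.
\]
This has a fixed shape after rescaling $w_-$ by $Z$ and $w_+$ by $Ze^{-T/m}$.

Let $n\ge2$, and write $w_-=w_-^\perp+hv_-$ with $w_-^\perp\perp v_-$. Then
\[
u_w(A)=w_++(\pi_vA)w_-^\perp+hu_v(A).
\]
On the set defining $J$ we have $u_v(A)=O(U)$, so $hu_v(A)=o(Z)$. We claim that
\[
J(w,y)\ll U^m\|\bar w\|^{-m}\mu_v(P).
\]
If $\|w_-^\perp\|\gg\|\bar w\|$, this follows by bounding the density of $(\pi_vA)w_-^\perp$. Otherwise $J$ vanishes unless $ZU/\eps\gg\|\bar w\|$, and then the trivial bound $J\ll Z^{-m}$ suffices. Each $\bar w$ has $O(Z/\eps)$ relevant lifts. So the region $0<\|\bar w\|\le\delta Z$ contributes $O(\delta^{n-1}+o(1))\eps^d\mu_v(P)$, both to the sum over $\Lam$ and to the integral.

On the remaining region, approximate the indicator of $P$ from above and below by Lipschitz functions $\varphi$. With $\varphi$ in place of the indicator, and up to a negligible error, $J$ equals $\omega_my\eps^d|w_-|^{-n}$ times the density at $-w_+$ of the image of $\varphi\mu_v$ under $A'\mapsto A'w_-^\perp$. This density is homogeneous of degree $-m$ in $w$. It is supported in $\|w_+\|\ll\|w_-^\perp\|$, and after rescaling it is uniformly Lipschitz on $\|\bar w\|\ge\delta Z$. This gives the approximation.

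Finally, fix $N$ and $a$, and substitute $w=Nz+av$, which produces the factor $N^{-d}$. As $J$ is monotone in $y$, we may also approximate $\fm_{N,a}$ by step functions. Apply \eqref{eq:equi} and \eqref{eq:int}, divide by $2$ for the sign, and sum over $T$ against $e^{-\eta T}$.
\end{proof}

\section{The lower bound}\label{sec:low}
\begin{prop}\label{prop:low}
If $\eta_0<\fc\fr$ and $\eps$ is small, then $\dim_H\cS(\eps)\ge s:=(d-1+\eta)mn/d$.
\end{prop}
\begin{proof}
Put $G_M=\{x\in G:\|x\|_\Z\ge1/M\}$ in case (I), and $G_M=G$ in case (H). In case (I) we have $\cL1(0)=0$. So in both cases $1_{G_M}\cL_M\to\cL$ in norm on bounded Borel functions. These operators are compact, so their spectral radii $\fr_M$ tend to $\fr$. By the Krein--Rutman theorem there is an even nonzero $f\ge0$ with $1_{G_M}\cL_Mf=\fr_Mf$. It is continuous on $G_M$, and the term $N=1$ shows that it is positive there. Fix $M,\delta$ and $R<\infty$ such that
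\begin{equation}\label{eq:gain}
\fc\fr_M(1-2\delta)(1-\delta)^{mn}(1-e^{-R})>\eta_0.
\end{equation}
In this proof, implied constants may depend on these choices.

\emph{The tree.} Tile each $\cA_v$ by cubes of side $r_v$. A \emph{node} is a pair $(\pm v,P)$, where $v$ is primitive, $\chi(v)\in G_M$, and $P\subset\cA_v$ is a tile whose centre is tame at time $t_v$. Its region and its mass are
\[
\mathcal R(v,P)=\{A:\pi_vA\in P,\ |v(t_v)_+|\le\eps^3\}
\quad\text{and}\quad f(\chi(v))e^{-\eta t_v}\mu_v(P)\asymp\eps^{-m}r_v^s.
\]
Nodes exist. Indeed, take $v$ independent of $\eps$, with $v_-\neq0$ and $\chi(v)\in G_M$. Then $t_v=n\ell+O(1)$, and every $A$ is tame at that time by the choice of $k_0$.

Apply Proposition \ref{prop:count} to the concentric cube $(1-\delta)P$, with $y_1=\delta$ and $y_2=1-\delta$. A \emph{candidate} is a pair $(\pm w,P')$ such that $w$ occurs in that sum, $\chi(w)\in G_M$, and the tile $P'\subset\cA_w$ meets the set measured there. By \eqref{eq:gain}, the candidates have total mass at least $1+c$ times the mass of $(v,P)$.

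For a candidate, $\fm(v,w)\asymp1$ by \eqref{eq:mbound}. Since $v(t_w)_-=O(\eps^4)$, every $A\in\mathcal R(w,P')$ satisfies
\[
|v(t_w)_+|\asymp\eps,\qquad X_{v,w}(A)\le(1-\delta/2)\fm(v,w),\qquad A\in\mathcal R(v,P).
\]
For a large fixed $R'$, such an $A$ is admissible on $[t_v+R',t_w+R']$. On $[t_w-R',t_w+R']$ this is Lemma \ref{lem:junction}(1). On the rest of the interval, $v(t)$ has $\ell^1$ norm at most $\eps/M$, which suffices because $\chi(v)\in G_M$.

The \emph{children} of $(v,P)$ are the candidates whose centre, at time $t_w$, has $\lam_3\ge\eps^{1/2}$ and is not $r_*$-resonant. Their shortest vectors lie in the plane of $v$ and $w$. So $\lam_1\gg\eps$, and children are nodes.

\emph{Few candidates are lost.} Normalize as in Proposition \ref{prop:count}, and consider the candidates with $t_w\in[T,T+1]$. The relative mass of each is $O(e^T)$ times the volume of the ball of radius $r_w$ about its centre. These balls lie in a tube
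\[
\mathcal T=\{A:\|A\|\ll1,\ \|Av_-\|\ll\eps e^{-T/m}\}
\]
of volume $\asymp e^{-T}$. There are $O(\eps^{-d})$ values of $T$. So it suffices to show that the relative mass lost for each $T$ is $o(\eps^d)$.

Suppose first that $\lam_3<\eps^{1/2}$. Put $r=\eps^{d/D}$, and let $L$ be the quotient by $v$ at time $T$. On the ball we have $\lam_1(L)\ll r$ and $\lam_2(L)\ll r\eps^{-1/2}$. By \eqref{eq:tail}, such $L$ form a set of measure $O(\eps^{2d-D/2})$. The balls overlap at most $O(1+\sum_jr^j\alpha_j(L))$ times, since this bounds the number of lattice vectors of length $O(\eps)$. Lemma \ref{lem:quot} with $p=2$, and \eqref{eq:tail}, bound the lost mass by $O(\eps^{d+1})$.

The remaining balls have bounded overlap. Suppose that $\xi\in\Gamma_0^k$ has norm $O(r_*)$ at time $T$, for some $A\in\mathcal T$. Its image is $(e^{-T/m}\xi_+,e^{T/n}(\xi_--{}^tA\xi_+))$. By tameness, $H=\|\xi_+\|$ satisfies $r_*\ll H\ll r_*e^{T/m}$ and $\|\xi\|\asymp H$. Also $|\xi\cdot v|<1/2$, which confines $\xi$ to one affine hyperplane. As $\lam_1(\Lam^*)\gg\eps^{2D}$, there are $O(1+\eps^{-2D^2}H^D)$ such points for each dyadic $H$. Each accounts for a proportion
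\[
\ll(r_*e^{-T/n}/H)^{n-1}\min(1,\ r_*e^{T/m-T/n}/H)
\]
of $\mathcal T$. Summing over $H$ and $k$ gives $O(\eps^{-1}(e^{-T/d}+T\eps^{-2D^2}r_*))=o(\eps^d)$.

Thus the children of a node have at least its mass.

\emph{Dimension.} Suppose that the regions of children with vectors $w$ and $w'$ meet. Then $t_{w'}=t_w+O(1)$. The bound on $\lam_3$ gives $w'=\alpha v+\beta w$, with $\alpha\in N^{-1}\Z$ and $\beta=O(1)$. Comparing the expanding components at time $t_w$ gives $\alpha=0$. So distinct children have regions with disjoint interiors.

The limit set of the tree lies in $\cS(\eps)$. Distribute a probability measure on its branches in proportion to the masses, so that each node receives $O_\eps(r_v^s)$. The regions have diameter $O(r_v)$ and volume $\gg_\eps r_v^{mn}$, and $r_w/r_v\gg_\eps1$ for children. Hence a ball of radius $r$ meets $O_\eps(1)$ of the regions at which $r_v$ first falls below $r$. Its measure is $O_\eps(r^s)$, and the mass distribution principle applies.
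\end{proof}

\section{Typical behaviour in the cusp}\label{sec:typ}
\subsection{Births and their weights}
Put $\tau=(mn/d)\log2$. In this section all times are nonnegative multiples of $\tau$. Let $\mathcal D_t$ be the partition of $[0,1)^{mn}$ into dyadic cubes of side $e^{-td/(mn)}$. On each cube, $\Lam_t(A)$ varies by bounded linear maps.

For each $A$ and $t$ we choose a rational flag $V_1\subset\dots\subset V_D$. If $m\ge2$, it comes from vectors realizing the minima of $\Lam_t(A)$, and we retain $V_1$ for as long as it gives a shortest vector. If $m=1$, we let $V_D$ be the kernel of a shortest dual vector, retained for as long as possible, and we use the minima inside $V_D$. In both cases, at time $t$, the space $V_k$ is spanned by vectors of length $O(\lam_k)$ and has covolume $\asymp\lam_1\cdots\lam_k$.

A \emph{$k$-change} is a time at which $V_k$ differs from its preceding value. A $1$-change is a \emph{birth}. Its \emph{vector} is a primitive generator of $V_1$, and its \emph{reign} lasts until the next birth.

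Fix $t_0>0$. Let $S$ be the set of $A\in[0,1)^{mn}$ that have a birth at $t_0$ and are admissible at all real times $t\ge t_0$. We ignore times before $t_0$, and we count $t_0$ as a $k$-change for every $k$. Put
\[
\Phi_k=\eps^k/(\lam_1\cdots\lam_k).
\]
Then $\Phi_0=1$, $\Phi_d\asymp\eps^d$ and $\Phi_k\le\Phi_1^k$, and $\Phi_1\gg1$ on $S$. At a $k$-change after $t_0$ we have $\lam_k\asymp\lam_{k+1}$, that is,
\begin{equation}\label{eq:wall}
\Phi_k^2\asymp\Phi_{k-1}\Phi_{k+1}.
\end{equation}

Fix a time $T$. For a function $\varphi\ge0$ on lattices and a property $\mathcal P$ of pairs $(A,t)$, define
\[
[\varphi;\mathcal P]=\sum_{t_0\le t\le T}e^{(1-\eta)t}\sum_{Q\in\mathcal D_t}\vol(Q)\,\sup\{\varphi(\Lam_t(A)):A\in Q\cap S,\ \mathcal P(A,t)\},
\]
with $\sup\varnothing=0$. These finite sums satisfy H\"older's inequality. The \emph{weight} of a family $\mathcal F$ of births is $[\Phi_1^m;\mathcal F]$, and $B$ is the weight of all births. The letter $K$ denotes constants that may depend on everything except $T$. Implied constants do not depend on $T$, on $t_0$, or on the parameter $M$ below.

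We will repeatedly \emph{trace back} a pair $(A,t)$ to a time $s\le t$ since which certain spaces $V_k$ have not changed. Fix $s$ and $Q\in\mathcal D_s$. Only $O(1)$ spaces occur as $V_k$ at time $s$ for $A\in Q$, because they give nearly shortest vectors of $\bigwedge^k\Lam_s$. Moreover, $\Lam_t(A)=g_{t-s}u_{A'}\Lam$, with $\Lam$ fixed and $A'$ ranging over a unit cube. So the pairs traced to $(Q,s)$ contribute
\[
\ll e^{(1-\eta)s}\vol(Q)\sum_{t\ge s}e^{(1-\eta)(t-s)}\E(\cdots),
\]
where the average is one of those in Section \ref{sec:pre}. By Lemma \ref{lem:flag}, tracing back a subcritical product $\Phi_k^\beta\Phi_D^{\beta'}$ costs a factor $O(1)$, and a factor $O(e^{-cR})$ if $t-s\ge R$. By Lemma \ref{lem:weak}, tracing back to the last birth gives
\begin{equation}\label{eq:all}
[1;\text{all}]\ll\eps^{-d}B,\qquad[\Phi_1^m;\text{all}]\ll\eps^{-2d}B.
\end{equation}

Let $C_1\ge2C_0$ be a large constant, and let $M$ be a large parameter.
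\begin{itemize}
\item A time $t$ in the reign of a birth $s$ is \emph{late} if $t-s\ge C_1\log(1/\lam_1(\Lam_s))$, and \emph{early} otherwise. The birth is \emph{long} if its reign contains a late time.
\item A birth is \emph{fresh} if the preceding birth is long. A fresh birth is \emph{good} if $\lam_1\ge\eps/M$ and $\lam_3\ge\eps^{1/2}$ at that time.
\item A birth $s$ is \emph{regular} if there is a good fresh birth $t\in[s-\log M,s]$, and $A$ is not $(r_*/\eps)$-resonant at time $s$. The long birth preceding $t$ is the \emph{parent} of $s$.
\end{itemize}

\begin{prop}\label{prop:typ}
The following hold for small $\eps$.
\begin{enumerate}
\item The regular births with parent in a family $\mathcal F$ have weight $\ll[\Phi_1^m;\mathcal F]$.
\item The irregular births have weight $\ll(M^{-c}+o(1))B+K$.
\end{enumerate}
\end{prop}

\subsection{Fresh births}
If $n\ge2$, define $\beta_1,\dots,\beta_D$ by requiring that $1/\beta_k$ be affine in $k$, with $\beta_1=m+\iota$ and $\beta_D=n-\iota^2$. Here $\iota>0$ is small. If $n=1$, we only define $\beta_2=(m+1)/2$. Put $F_k=\Phi_k^{\beta_k}$.

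\begin{lem}\label{lem:exp}
Let $2\le k\le d-2$, with $k=2$ if $n=1$. For small $\iota>0$, the pair $(\beta_k,0)$ is subcritical for $k$. Moreover, with margins independent of $\iota$,
\[
\beta_k<D,\qquad\beta_k(2d-k)<(m+d)D,\qquad2\beta_2>m.
\]
If $n\ge2$, then also $\beta_{d-2}\ge n/2$.
\end{lem}
\begin{proof}
Among the words whose first $k$ letters are $i$ pluses and $j$ minuses, the least rate $r$ for $(\beta,0)$ satisfies
\[
mn\,r=\beta i(n-j)+(d-\beta)j(m-i).
\]
The case $n=1$ is now immediate. Let $n\ge2$, and first take $\iota=0$. The affine inequalities
\[
\frac{2d-k}{(m+d)D}\le\frac1{\beta_k},\qquad\frac1{\beta_k}\le\frac km,\qquad\frac1{\beta_k}\le\frac{d-k}n
\]
hold at $k=1$ and $k=D$. They are strict in between, except for the last when $m=1$. This proves the stated inequalities, the bound $\beta_k<D$ being clear.

For the rates, the symmetry $(m,n,i,j)\mapsto(n,m,n-j,m-i)$ lets us assume $m\le\beta_k\le n$. If $j=0$ or $j=n$, then $r\ge2$. If $i=0$, then $r>1$ means $\beta_k<d-n/k$. This holds because $\beta_k$ is convex in $k$, the right side is strictly concave, and the weak inequality holds at $k=1,D$. If $0<i<m$ and $0<j<n$, bilinearity gives
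\[
mn\,r\ge\min\big(2mn-d,\ n+m(m-1)(n-1)\big)>mn.
\]
Finally, if $i=m$, then $r=\beta_k(d-k)/n\ge1$, with equality only for $m=1$. A small $\iota>0$ strictly increases $\beta_k$, which removes this equality.
\end{proof}

\begin{lem}\label{lem:fresh}
Let $2\le k\le D$, $0<\beta<D$ and $\sigma\ge0$, with $\sigma+\beta(2d-k)/D<m+d$. If $C_1$ is large, then for every family $\mathcal F$ of births,
\[
[\Phi_1^\sigma\Phi_k^\beta;\ \text{fresh, with preceding birth in }\mathcal F]\ll\eps^{\beta d(k-2)/D}[\Phi_1^m;\mathcal F].
\]
\end{lem}
\begin{proof}
Let $v$ be the vector of the preceding birth $s$. At the fresh birth $t$, it has length $\rho\asymp\lam_1\asymp\lam_2$, and $\rho\ll\eps$. The quotient $L$ by $v$ has $\lam_j(L)\asymp\rho^{1/D}\lam_{j+1}$. So $\Phi_1^\sigma\Phi_k^\beta$ is bounded by a constant times
\[
f_\rho(L)=(\eps/\rho)^\sigma\big(\eps^k\rho^{(k-1)/D-1}\alpha_{k-1}(L)\big)^\beta\,1\{\lam_1(L)\ll\rho^{d/D}\}.
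\]
By \eqref{eq:tail}, for $p\ge1$ close to $1$,
\[
(\rho/\eps)^m\|f_\rho^\sharp\|_p\ll\eps^{\sigma+k\beta-m}\rho^{\,m+d/p-\sigma-\beta(2d-k)/D},
\]
and the exponent of $\rho$ is positive. Trace back to $s$ using Lemma \ref{lem:quot}, with $c$ smaller than this exponent. Summed over dyadic $\rho\ll\eps$, the main terms give $O(\eps^{d+\beta d(k-2)/D})$. The sum over $t$ adds a factor $O(1/\eta)$. The error terms total $O(\lam_1(\Lam_s)^{cC_1-C})$, which is smaller when $C_1$ is large.
\end{proof}

Because of the margins in Lemma \ref{lem:exp}, we can choose $C_1$ first and $\iota$ afterwards. At a fresh birth that is not good, either $\Phi_1>M$ or $\Phi_2\le\eps^{-1/2}\Phi_3$. Apply Lemma \ref{lem:fresh} with $\beta=\beta_2$, once with $k=2$ and small $\sigma>0$, and once with $k=3$. This gives
\begin{equation}\label{eq:notgood}
[F_2;\text{fresh}]\ll B,\qquad[F_2;\text{fresh, not good}]\ll(M^{-c}+\eps^c)B.
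\end{equation}
Note also that $\Phi_1^m\asymp\Phi_2^{m/2}\ll F_2$ at every birth.

The next lemma is proved in the following two subsections.

\begin{lem}\label{lem:main}
The births $s$ with no good fresh birth in $[s-\log M,s]$ have weight $\ll(M^{-c}+\eps^c)B+K$. Moreover, $[\Phi_D^n;\text{all}]\ll\eps^{-2d}B+K$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:typ}]
Between a regular birth and the good fresh birth before it, $\lam_3/\lam_2$ is large, so $V_2$ does not change. Tracing back $F_2$ and applying Lemma \ref{lem:fresh} proves (1).

For (2), it remains to treat the resonant births within time $\log M$ after a good fresh birth. At these, $\Phi_1\le M^2$ and $\lam_1(\Lam^*)>r_*/\eps$. Trace the resonant grid point back to the last time when its norm was at least $\lam_1(\Lam^*)$. At that time its norm is $\asymp\lam_1(\Lam^*)\asymp\eps^D/\Phi_D$, and there are $O(k_0)$ such points for each cube. If there is no such time, trace it back to $t_0$. There its norm is bounded below, because $b$ is irrational. By the dual form of Lemma \ref{lem:weak}, these births have weight
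\[
\ll M^{2m}k_0\,\eta^{-1}(r_*\eps^{-d})^n\,[\Phi_D^n;\text{all}]+K\le o(1)B+K.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:main} for $n\ge2$}\label{ss:n2}
Put $Z_k=[F_k;\text{early}]$ and $\fB=K+Z_2+\dots+Z_D$. Take $K$ so large that each contribution from time $t_0$ below is at most $\eps^{2d}K$; we omit these contributions. Births are early, so $B\ll\fB$.

\emph{Step 1: the first minimum.} In time $t$, the function $\Phi_1$ grows by a factor at most $e^{t/n}$. Tracing back to the last birth by Lemma \ref{lem:weak} therefore gives
\begin{equation}\label{eq:Z1}
[1;\text{early}]\ll Z_1\ll[F_1\lam_1^{-\iota C_1};\text{birth}]\ll\eps^{-\iota C_1}\fB.
\end{equation}
In the last step we used \eqref{eq:wall} and $m+\iota+\iota C_1\le2\beta_2$.

\emph{Step 2: new hyperplanes.} At a $D$-change, \eqref{eq:wall} gives
\[
\Phi_D^n\asymp\eps^{dn/2}\Phi_{d-2}^{n/2}\ll\eps^{dn/2}(1+F_{d-2}).
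\]
We use this at early times. At a late $D$-change we write instead
\[
\Phi_D^n\asymp\eps^{Dn}\rho^{-n/D}\alpha_{D-2}(L)^{n/2},
\]
where $\rho$ is the length of the current vector $v$, and $L$ is the quotient by $v$. Trace back to the birth $s$ of $v$, using Lemma \ref{lem:quot} with $p=3/2$. If $m\ge2$, the sum of $(\rho/\eps)^m\eps^{Dn}\rho^{-n/D}$ over dyadic $\rho\ll\eps$ is $O(\eps^{nd(d-2)/D})$. The errors are handled as in Lemma \ref{lem:fresh}.

If $m=1$, all terms of this sum are equal, but only $O(1)$ of them occur. Indeed, the new dual vector $h$ has just overtaken the old one, so it did not grow at the maximal rate. Hence $|h_+|\gg\|h\|$. As $h\cdot v(t)=0$, we get $\|v(t)_-\|\gg\|v(t)\|$. So $\rho\asymp e^{-(t-s)/n}\lam_1(\Lam_s)$, and the error term is again negligible. In all cases,
\begin{equation}\label{eq:BH}
[\Phi_D^n;D\text{-change}]\ll\fB,\qquad\text{and}\qquad[\Phi_D^n;D\text{-change}]\ll\eps^{5d/4}\fB\quad\text{if }n\ge3.
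\end{equation}
For the second bound we used $n(d-2)/D\ge9/4$. By Lemma \ref{lem:weak}, the first bound gives $[\Phi_D^n;\text{all}]\ll\eps^{-2d}\fB$.

\emph{Step 3: $Z_D\ll\eps^c\fB$, with $c$ independent of $\iota$.} Let $\xi$ be a fixed positive power of $\eps$. By \eqref{eq:Z1}, the early times with $\Phi_D<\xi$ contribute $O(\xi\eps^{-\iota C_1}\fB)$. If $n\ge3$, trace the other times back to the last $D$-change. By Lemma \ref{lem:weak} and \eqref{eq:BH}, they contribute $O(\xi^{-1}\eps^{d/4}\fB)$. It suffices to take $\xi=\eps^{1/2}$.

Now let $n=2$, so that $m\ge3$. Here we must use that the orbit stays admissible while $\Phi_D$ grows. For the exponents $(0,2)$, all rates are at least $1$. Equality holds only for the words ${+}^m{-}{-}$ and ${+}^{m-1}{-}{-}{+}$, and both have $s_k>0$ for $1\le k\le d-2$. So there are $\sigma,y\in(0,1/3)$ such that $(\sigma/k,2+y)$ is subcritical for each of these $k$. Take $\xi=\eps^{y/2}$.

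Given an early time $t$, let $s\le t$ be the last $D$-change or fresh birth. All times in $[s,t]$ are early. Call $t$ \emph{pending} if $\Phi_D<\xi$ at all times in $[s,t)$. Put
\[
Y_0=[\Phi_1^\sigma\Phi_D^{2+y};\text{fresh, or early $D$-change}],\qquad
Y_k=[\Phi_k^{\sigma/k}\Phi_D^{2+y};\text{pending}]\quad(1\le k\le D).
\]
At a $D$-change, $\Phi_1^\sigma\Phi_D^{2+y}\ll\eps^{d+dy/2}(F_1+F_{d-2})$, by \eqref{eq:wall} and Young's inequality. Together with Lemma \ref{lem:fresh} and $(d-3)/D\ge1/2$, this gives
\[
Y_0\ll\eps^{d+dy/2-\iota C_1}\fB.
\]
We have $Y_k\le Y_1$ for $k\ge1$. Trace back to $s$, or to the last $k$-change if that is later. By \eqref{eq:wall} and H\"older's inequality,
\[
Y_k\ll Y_0+(Y_1Y_{k+1})^{1/2}\qquad(1\le k<D).
\]
Also $Y_D\ll Y_0+\xi^{\sigma/D}Y_1$, since $\Phi_D\ll\xi$ at a pending time $t>s$. These inequalities force $Y_1\ll Y_0$.

Finally, trace each early time $t$ with $\Phi_D\ge\xi$ back to the first such time in $[s,t]$, which is pending. By Lemma \ref{lem:weak}, the contribution to $Z_D$ is $O(\xi^{-2}\eta^{-1}Y_1)=O(\eps^{y}\fB)$.

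\emph{Step 4: the other ranks.} For $2\le k\le d-2$, trace $F_k$ back to the last $k$-change or fresh birth. This time is again early. Put $\theta_k=\beta_k/(2\beta_{k-1})\in(0,1)$. By \eqref{eq:wall} and H\"older's inequality,
\[
Z_k\ll[F_k;\text{fresh}]+[F_k;\text{early $k$-change}],\qquad
[F_k;\text{early $k$-change}]\ll Z_{k-1}^{\theta_k}Z_{k+1}^{1-\theta_k}.
\]
Step 3, Lemma \ref{lem:fresh} and downward induction give $Z_k\ll\eps^c\fB$ for all $k\ge3$, with $c$ independent of $\iota$. For small $\iota$, \eqref{eq:Z1} then gives $[F_2;\text{early $2$-change}]\ll\eps^c\fB$. Hence $\fB\ll B+K$.

To finish, trace a birth back to the last $2$-change or fresh birth, using $\Phi_1^m\ll F_2$. The $2$-changes contribute $O(\eps^c\fB)$. The fresh births that are more than $\log M$ earlier contribute $O(M^{-c}B)$. Those that are not good are covered by \eqref{eq:notgood}.\qed

\subsection{Proof of Lemma \ref{lem:main} for $n=1$}\label{ss:n1}
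Here $m=D\ge4$. The second assertion follows from $\Phi_D\le\Phi_1^m$ and \eqref{eq:all}. For the first, put $\eps_1=\eps^{d/m}$. We call a weight \emph{negligible} if it is $\ll\eps^cB+K$.

\emph{Step 1: counting births.} Let $x$ be the vector of a birth at time $s_x$, and let $\rho_x$ be its length at that time. It has just overtaken its predecessor, so $q_x:=|x_-|\asymp\rho_xe^{s_x}$. Let $L_x\subset\R^m$ be the image of $\Z^d$ under
\[
w\mapsto q_x^{1/m}\big(w_+-(w_-/x_-)x_+\big).
\]
This is the normalized Farey lattice of \cite{CC}. It is a bounded distortion of the quotient by $x$ at time $s_x$, so $\lam_1(L_x)\asymp\rho_x^{d/m}\ll\eps_1$. In particular, $x$ determines $s_x$ up to $O(1)$. The weight of a family of births is therefore comparable to the sum of $\wt(x)=\eps^mq_x^{-m}e^{-\eta s_x}$ over its vectors.

Let $y$ be born after $x$ for some $A\in S$, and put $Q=q_y/q_x$ and $\Delta=s_y-s_x$. From $e^{-\Delta}\le\rho_y/\rho_x\le e^{\Delta/m}$ we get $1\ll Q\ll e^{2\Delta}$. At time $s_x$, the vector $y$ and its predecessor span a lattice of covolume $O(Q\rho_x\rho_y)$, and this must be $\gg\rho_x^2$. Hence
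\begin{equation}\label{eq:ratio}
\wt(y)\ll Q^{-m-\eta/2}\wt(x),\qquad\rho_y\gg\rho_x/Q,\qquad e^\Delta\ll Q^2.
\end{equation}
The image of $y$ in $L_x$ is $\bar y=q_x^{1/m}(u_y(A)-(y_-/x_-)u_x(A))$. Therefore
\begin{equation}\label{eq:image}
\|\bar y\|\ll Q\lam_1(L_x),\qquad\text{and}\qquad\|\bar y\|\ll Q^{1-1/m}\rho_y^{d/m}\quad\text{if $y$ is the next birth.}
\end{equation}
For each dyadic size of $Q$, a point of $L_x$ has $O(Q)$ lifts $y$.

For a rational subspace $W\ni x$ of dimension $j+1$, let $W_x\subset L_x$ be the corresponding sublattice of rank $j$. By \eqref{eq:image}, the number of later births $y\in W$ with a given dyadic $Q$ is
\begin{equation}\label{eq:run}
\ll Q^j+\vartheta Q^{j+1},\qquad\text{where }\vartheta=\lam_1(L_x)^j/|W_x|\ll1.
\end{equation}
For such $y$ we also have
\begin{equation}\label{eq:static}
|W_y|\asymp Q^{j/m-1}|W_x|,\qquad\lam_j(W_y)\ll Q^{1/m}\lam_j(W_x).
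\end{equation}
The first relation holds because $|W_x|\asymp q_x^{j/m-1}|W\cap\Z^d|$. The second holds because the flow expands lengths by at most $e^{\Delta/m}$.

\emph{Step 2: hyperplanes.} For a rational hyperplane $H\ni x$, put $\phi_x=\eps_1^{m-1}/|H_x|$, so that $\phi_y\asymp Q^{1/m}\phi_x$ for later $y\in H$. Put $\xi=\eps_1^{1/2}$. Call a birth $y$ \emph{flat} if $\phi_y\ge\xi$ for some $H\ni y$. We show that the flat births have negligible weight.

Fix $H\ni x$ with $\phi_x<\xi$. Follow consecutive births inside $H$ from $x$, until the first one $z$ with $\phi_z\ge\xi$. Let $\Sigma(x,H)$ be the sum of $(q_x/q_z)^m$ over all $z$ obtained in this way. Let $W\subset H$ be spanned by $x$ and the first $m-2$ minima of $H_x$, and let $\vartheta$ be as in \eqref{eq:run}. We claim that
\begin{equation}\label{eq:Sigma}
\Sigma(x,H)\ll(\phi_x/\xi)^m\big(1+\vartheta\log(1/\phi_x)\big).
\end{equation}
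The terms with $z\in W$ have $Q\gg(\xi/\phi_x)^m$. By \eqref{eq:run} they contribute $O((\phi_x/\xi)^m)$. For every other term, the sequence first leaves $W$ in a step $y\to y'$ with $\phi_y<\xi$. Again by \eqref{eq:run},
\[
\sum_y(q_x/q_y)^m\phi_y^m\ll\phi_x^m\big(1+\vartheta\log(1/\phi_x)\big).
\]
By \eqref{eq:static}, each point of $H_y\setminus W_y$ has length $\gg|H_y|/|W_y|\gg\lam_{m-2}(W_y)$. So a ball of radius $r$ about $0$ contains $O(r^{m-1}/|H_y|)$ such points. By \eqref{eq:image}, there are $O(Q'^{\,m-1}\phi')$ choices of $y'$ with $q_{y'}/q_y\asymp Q'$, where $\phi'=Q'^{1/m}\phi_y\asymp\phi_{y'}$. The sum of $(q_y/q_{y'})^m$ over these choices is $O(\phi_y^m\phi'^{\,1-m})$.

Let $\Theta$ be the best constant in \eqref{eq:Sigma}; it is finite because $T$ is finite. Sum over dyadic $\phi'$, and restart at $y'$ when $\phi_{y'}<\xi$. This gives
\[
\Theta\ll1+\Theta\sum_{\phi'\ll\xi}\phi'\log(1/\phi'),
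\]
which proves \eqref{eq:Sigma}.

Now let $y$ be flat for $H$. Let $x$ be the first of the consecutive births in $H$ that lead up to $y$. Let $h\in L_x^*$ be the primitive vector that defines $H$, so that $\|h\|\asymp|H_x|$, and put $\lam=\lam_1(L_x)$. Unless $s_x=t_0$, the predecessor of $x$ lies outside $H$ and has an image of length $O(\lam)$. Hence $\|h\|\gg1/\lam$, and in particular $\phi_x<\xi$.

For dyadic $R\gg1/\lam\asymp\lam_m(L_x^*)$, there are $O(R^m)$ vectors $h$ with $\|h\|\asymp R$. Any one hyperplane contains $O(R^m/(R\lam))$ of them. Put $J=(R\lam)^{1/d}$. We have $\vartheta\ll1/J$, unless $h$ annihilates one of the $O(J^m)$ nonzero vectors of $L_x$ of length at most $J\lam$. So the sum of $\vartheta$ over these $h$ is $O(R^m/J)$.

Passing from $x$ to $z$ gains a factor $O(R^{-\eta})$ in \eqref{eq:ratio}. Passing from $z$ to $y$ costs $O(1/\eta)$, by \eqref{eq:ratio} and \eqref{eq:run}. Thus the flat births attached to $x$ have weight
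\[
\ll\wt(x)\,\eta^{-1}\xi^{-m}\eps_1^{m(m-1)}\sum_RR^{-\eta}\big(1+(R\lam)^{-1/d}\log R\big)
\ll\eps^{d(m-7/2)}\wt(x).
\]
There are finitely many $x$ with $s_x=t_0$. Each has only finitely many further vectors $h$, so these $x$ contribute $K$. As $m\ge4$, the flat births are negligible.

\emph{Step 3: runs.} Divide the births of each $A$ into consecutive \emph{runs}, as follows. A run starting at $x$ continues for as long as the births lie in the space $W$ spanned by $x$ and the vectors of $L_x$ of length at most $\eps_2=\eps_1^{1-1/(2m)}$. If $W$ is a hyperplane, then all births in the run are flat. Otherwise, \eqref{eq:run} gives
\begin{equation}\label{eq:runsum}
\sum_{y\text{ in a run starting at }x}(q_y/q_x)^{1/2}\wt(y)\ll\wt(x).
\end{equation}

Let $y$ end a run, let $z$ start the next one, and put $Q=q_z/q_y$. Apply the first relation in \eqref{eq:static} to $W$ and to the spaces of one more dimension that contain it. This shows that every vector of $L_y\setminus W_y$ has length $\gg\eps_2$.

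Consider first those $z$ with $\|\bar z\|<\lam_m(L_y)$. These $\bar z$ lie in a sublattice of rank at most $m-1$ whose last minimum is $\gg\eps_2$. For each dyadic $Q$, \eqref{eq:image} leaves $O(Q^{m-2}\cdot Q^{1-1/m}\eps_1/\eps_2)$ of them. So the corresponding $z$ have total weight $O((\eps_1/\eps_2)\wt(y))$.

The other $\bar z$ can be counted by volume. By \eqref{eq:image}, those $z$ with $\rho_z\le\rho$ and a given dyadic $Q$ have weight
\begin{equation}\label{eq:exit}
\ll\rho^dQ^{-\eta/2}\wt(y).
\end{equation}
Summed over $Q$, this is $O((\rho/\eps)^d\wt(y))$.

It follows that the starts of runs with $\rho_z\le\eps^{3/2}$ are negligible. By \eqref{eq:ratio} and \eqref{eq:runsum}, so are all births $y$ with $\rho_y\le\eps^2$, and hence so are the starts that immediately follow them. If $\rho_y>\eps^2$ and $z$ is not fresh, there are only $O(\ell)$ dyadic values of $Q$. These starts are negligible by \eqref{eq:exit}.

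By \eqref{eq:notgood}, the starts that are not good fresh births therefore have weight $\ll(M^{-c}+\eps^c)B+K$. By \eqref{eq:runsum} and Step 2, the same bound holds for their runs. Finally, by \eqref{eq:ratio} and \eqref{eq:runsum}, the nonflat births that occur more than $\log M$ after the start of their run have weight $O(M^{-1/4}B)$.\qed

\section{The upper bound}\label{sec:up}
\begin{prop}\label{prop:up}
If $\eta_0>\fc\fr$ and $\eps$ is small, then $\dim_P\cS(\eps)\le(d-1+\eta)mn/d$.
\end{prop}
\begin{proof}
A matrix in $\cS(\eps)$ with finitely many births lies in some $\cA_v$, which has dimension $mn-m<\delta_{m,n}$. The rest of $\cS(\eps)$ is a countable union of integer translates of sets $S$ as in Section \ref{sec:typ}. We show that $B$ is bounded independently of $T$. Then, by \eqref{eq:all}, the set $S$ meets at most $Ke^{(d-1+\eta)T}$ cubes of $\mathcal D_T$, and the proposition follows.

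Choose $\fr'>\fr$ and $\delta>0$ with $\fc\fr'(1+2\delta)<\eta_0$. The function $f=\sum_{j\ge0}(\cL/\fr')^j1$ is continuous and even, and satisfies $f\ge1$ and $\cL f\le\fr'f$.

Consider a long regular birth at a time $s\le T$, for a matrix $A$, with vector $w$. Since $w$ stays short throughout its reign, $\|w(s)_+\|\le\eps^3$. Hence $\|w(s)_-\|\asymp\lam_1(\Lam_s(A))$ and $s=t_w+O(\log M)$. Attach to this birth the ball in $\cA_w$ with centre $\pi_wA$ and radius $e^{-sd/(mn)}$. Let $E_w$ be the union of the balls attached to $w$, and put
\[
\mathcal W=\eps^m\sum_{\pm w}f(\chi(w))e^{-\eta t_w}\mu_w(E_w).
\]
If $A\in Q\in\mathcal D_s$, then $\eps^m\mu_w(\text{ball})\asymp e^s\vol(Q)\Phi_1^m$. So any family of long regular births contributes to $\mathcal W$ at most a constant times its weight. Conversely, a point of $\cA_w$ lies in balls coming from $O(\log M)$ pairs $(Q,s)$. So the long regular births have weight $O(\mathcal W\log M)$.

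Let $B'$ be the weight of the irregular births. Parents are long, so Proposition \ref{prop:typ}(1) gives
\begin{equation}\label{eq:BW}
B\ll\mathcal W\log M+B'.
\end{equation}
It also shows that the births with an irregular parent contribute $O(B')$ to $\mathcal W$.

Now suppose that the parent of our birth is regular, with vector $v$. Its reign is long, so $\|v(s)_-\|\le\eps^3$ and $t_w-t_v\ge C_0\ell$. At time $s$, the lengths of $v$ and $w$, and also $\lam_1$, are within a factor $M^{O(1)}$ of $\eps$. Thus $v$ and $w$ are independent, with index at most some $M'=M^{O(1)}$. Since $\lam_3\ge\eps^{1/2}/M$, Lemma \ref{lem:junction}(2) gives $X_{v,w}(A)\le(1+\delta)\fm(v,w)$. As $v(s)_-=o(\eps)$, every $A'$ in the ball attached to the birth satisfies
\[
X_{v,w}(A')\le(1+2\delta)\fm(v,w).
\]

Tile $\cA_v$ by cubes of side $\theta r_v$, with $\theta$ small in terms of $M$. The tile containing $\pi_vA'$ lies in the ball attached to the parent, and hence in $E_v$. Its centre is tame at time $t_v$. Indeed, its lattice and grids at that time differ from those of $A$ at the parent birth by a linear map bounded in terms of $M$.

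Apply Proposition \ref{prop:count} to each tile that occurs, with $M'$, $y_1=0$, $y_2=1+2\delta$ and $R=\infty$. Summing over the tiles and over $v$, we obtain
\[
\mathcal W\le\Big(\frac{\fc\fr'(1+2\delta)}{\eta_0}+o(1)\Big)\mathcal W+O(B').
\]
So $\mathcal W\ll B'$. By \eqref{eq:BW} and Proposition \ref{prop:typ}(2),
\[
B\ll\big((M^{-c}+o(1))B+K\big)\log M,
\]
with an implied constant independent of $M$. Take $M$ large and then $\eps$ small; these choices do not depend on $t_0$ or $T$. It follows that $B$ is bounded independently of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
We have $(d-1+\eta)mn/d=\delta_{m,n}+(mn/d)\eta_0\eps^d$. Let $\eta_0\to\fc\fr$ in Propositions \ref{prop:low} and \ref{prop:up}, and use $\dim_H\le\dim_P$.
\end{proof}

\end{document}
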